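\documentclass{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\spec}{\operatorname{spec}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\Box$\par\vspace{2ex}}

\begin{document}

\title{Gap Solitons in Discrete Nonlinear Schr\"odinger Equations without Periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the existence of gap solitons for the one-dimensional cubic DNLS requires no periodicity, recurrence or
asymptotic condition: bounded coefficients suffice. Solitons exist exactly when the linear part has spectrum on the
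appropriate side of the frequency, and there are infinitely many exactly when it has essential spectrum there. We also
construct multibump solutions with no nondegeneracy hypothesis. The proof combines a dual variational problem with a
complex analytic argument showing that all solitons are isolated.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The subject of this paper is the discrete nonlinear Schr\"odinger equation (DNLS)
$$ i\dot\psi_n=L\psi_n-\sigma\chi_n|\psi_n|^2\psi_n,\quad n\in\Z, $$
in which $\sigma=\pm1$ and $L$ is the Jacobi operator
$$ Lu_n=a_nu_{n+1}+a_{n-1}u_{n-1}+b_nu_n. $$
The sequences $a_n$, $b_n$ and $\chi_n$ are real and bounded, so that $L$ is bounded and self-adjoint in $l^2$. The
basic example is $L=-\Delta+\varepsilon_n$, where $\Delta u_n=u_{n+1}+u_{n-1}-2u_n$. A standing wave
$\psi_n=u_ne^{-i\omega t}$ with real profile $u$ satisfies
\begin{equation}\label{main}
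   Lu_n-\omega u_n=\sigma\chi_nu_n^3.
\end{equation}
A nonzero solution $u\in l^2$ with $\omega\notin\spec L$ is called a gap soliton.

Pankov \cite{P1} settled the existence problem for periodic $a_n$, $b_n$ and $\chi_n>0$. In that case a gap soliton
exists if and only if $L$ has spectrum above $\omega$ (for $\sigma=+1$) or below $\omega$ (for $\sigma=-1$).
Periodicity serves there to restore compactness by translations. The later results known to us either keep it or
replace it by some other source of compactness or smallness (see Section~\ref{S7}). In the continuum an assumption of
this sort is unavoidable. If $V$ is bounded and $V'>0$, then $-u''+Vu=u^3$ has no nonzero solution in $H^1(\R)$,
because multiplication by $u'$ gives $\int V'u^2\,dx=0$.

We show that on the lattice no such assumption is needed. Let $d\in\{0,1,\dots,\infty\}$ be the dimension of the
spectral subspace of $L$ corresponding to the half-line $\{\lambda:\sigma(\lambda-\omega)>0\}$.

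\begin{Theorem}\label{T1}
Let $a_n$, $b_n$ and $\chi_n>0$ be arbitrary bounded real sequences, and let $\omega\notin\spec L$.
\begin{description}
\item[$(a)$] If $d=0$, equation (\ref{main}) has no nonzero solution in $l^2$.
\item[$(b)$] If $0<d<\infty$, the number of nonzero solutions in $l^2$ is finite and is at least $2d$.
\item[$(c)$] If $d=\infty$, the set of solutions in $l^2$ is countably infinite.
\end{description}
Every solution $u\in l^2$ is isolated in $l^2$ and decays exponentially as $|n|\to\infty$.
\end{Theorem}

For periodic coefficients $d$ is $0$ or $\infty$, and the main theorem of \cite{P1} follows. Theorem~\ref{T1} also
covers every gap of a quasiperiodic operator and of each realization of a bounded random operator, as well as
interfaces between different media. It shows, for instance, that $-\Delta u_n+V_nu_n=u_n^3$ has infinitely many
solitons for every bounded $V$ with $\inf V>0$, even a strictly monotone one.

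The second result says where the solitons are located and how they can be superposed. A {\it limit operator\/} of $L$
is a Jacobi operator whose coefficients are pointwise limits of $(a_{n+k_j},b_{n+k_j})$ for some $|k_j|\to\infty$.

\begin{Theorem}\label{T2}
In the setting of Theorem~\ref{T1}, assume that $\inf\chi_n>0$ and that every limit operator of $L$ has a spectral
point $\lambda$ with $\sigma(\lambda-\omega)>0$. Then there is $\kappa_0>0$ with the following property. For each
$\varepsilon>0$ there are an integer $R$ and solutions $u^{(j)}\in l^2$, $j\in\Z$, of (\ref{main}) such that, with
$I_j=[jR,(j+1)R)$,
$$ \max_{n\in I_j}|u^{(j)}_n|\ge\kappa_0,\qquad \sup_{n\notin I_j}|u^{(j)}_n|\le\varepsilon. $$
Moreover, to every sequence $\xi\in\{-1,0,1\}^\Z$ there corresponds a bounded solution $u$ of (\ref{main}) with
$$ |u_n-\xi_ju^{(j)}_n|\le\varepsilon,\quad n\in I_j,\ j\in\Z. $$
If $\xi$ has finite support, then $u\in l^2$.
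\end{Theorem}

The condition on limit operators holds for all bounded coefficients if $\sigma(L-\omega)$ is positive definite. It also
holds whenever $d>0$ and $(a_n,b_n)$ is periodic, almost periodic or uniformly recurrent, since $L$ is then a limit
operator of each of its limit operators.

The proofs occupy Sections~\ref{S1}--\ref{S5}. First we show that solutions are always isolated. This is a
nonautonomous counterpart of Ushiki's theorem \cite{Ush} on saddle connections of entire maps, and the idea of
comparing two entire invariant curves comes from there. Next, some equation obtained as a limit of translates of
(\ref{main}) has a ground state. Being isolated, this ground state survives every perturbation of the coefficients that
is small on a large finite window. It can therefore be carried back to (\ref{main}). Section~\ref{S6} contains
extensions, and an example showing that the conclusion fails for general superlinear nonlinearities.

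From now on $\sigma=+1$. For $\sigma=-1$ one applies the results to $-L$ and $-\omega$.

\section{Variational setting}\label{S1}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $l^2$, $\|\cdot\|_r$ for the norm of $l^r$,
and $e_k$ for the standard basis vectors. The space of sequences tending to zero is $c_0$. Products and powers of
sequences are taken componentwise. Sequences are real except in Section~\ref{S2}.

We need to consider all equations of the given type at once, and we absorb $\omega$ into $b_n$. Fix $M,\delta>0$. Let
$\cP$ be the set of triples of sequences $p=(a,b,\chi)$ with entries in $[-M,M]$ such that the Jacobi operator $A_p$
with coefficients $a,b$ satisfies
$$ \|A_pu\|\ge\delta\|u\|,\quad u\in l^2. $$
It suffices to test this inequality on finitely supported $u$. Hence $\cP$ is compact and metrizable in the topology of
pointwise convergence. It is invariant under the shift $(\tau p)_n=p_{n+1}$. Let $\cP_+$ be the closed subset where
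$\chi\ge0$. The {\it hull\/} of $p$ is the closure of $\{\tau^kp:k\in\Z\}$. The {\it limit set\/} $\cL(p)$ consists of
the limits of $\tau^{k_j}p$ with $|k_j|\to\infty$. Both sets are nonempty, compact and shift invariant.

The map $p\mapsto A_p$ is strongly continuous. So is $p\mapsto A_p^{-1}$, by the resolvent identity. By
Lemma~\ref{LA},
\begin{equation}\label{green}
   |(A_p^{-1}e_m,e_n)|\le C_0e^{-\gamma|n-m|},
\end{equation}
where $C_0,\gamma>0$ depend only on $M$ and $\delta$.

For suitable $M$ and $\delta$, equation (\ref{main}) reads
\begin{equation}\label{eq}
   F_p(u):=A_pu-\chi u^3=0
\end{equation}
with some $p\in\cP_+$. The map $F_p$ is the gradient in $l^2$ of
$$ J_p(u)=\frac12(A_pu,u)-\frac14N_p(u),\qquad N_p(u)=\sum_{n\in\Z}\chi_nu_n^4. $$
The index $p$ is omitted when no confusion can arise. If $u$ solves (\ref{eq}) for $\tau^kp$, then $(u_{n-k})_{n\in\Z}$
solves it for $p$.

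For $p\in\cP_+$ we pass to the dual problem, as in \cite{AL}. Put
$$ K_p=\chi^{1/4}A_p^{-1}\chi^{1/4},\qquad \mu(p)=\sup\{(K_pv,v):\|v\|_{4/3}\le1\}. $$
The operators $K_p$ are uniformly bounded in $l^2$ and strongly continuous in $p$. Since $l^{4/3}\subset l^2$, the
function $\mu\ge0$ is bounded, and it is shift invariant. Let $d(p)$ be the supremum of the dimensions of those
subspaces of $l^{4/3}$ on which $(K_pv,v)$ is positive definite. Thus $d(p)>0$ if and only if $\mu(p)>0$.

If $\chi_n>0$ for all $n$, multiplication by $\chi^{1/4}$ maps $l^{4/3}$ injectively onto a dense subspace of $l^2$.
In that case $d(p)$ equals the dimension $d$ of the positive spectral subspace of $A_p$.

\begin{lemma}\label{Ldual}
Let $p\in\cP_+$.
\begin{description}
\item[$(i)$] Every nonzero solution $u\in l^2$ of (\ref{eq}) satisfies $\mu(p)^2N(u)\ge1$.
\item[$(ii)$] Suppose $0\ne v\in l^{4/3}$ and $Kv=\kappa v^{1/3}$ with $\kappa>0$. Then
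$u=\kappa^{-3/2}A^{-1}\chi^{1/4}v$ solves (\ref{eq}), and
$$ \chi^{3/4}u^3=\kappa^{-3/2}v,\qquad N(u)=\kappa^{-2}\|v\|_{4/3}^{4/3}. $$
\end{description}
\end{lemma}

\begin{pf}
$(i)$ We have $N(u)>0$, for otherwise $Au=\chi u^3=0$. The sequence $v=\chi^{3/4}u^3$ satisfies
$\|v\|_{4/3}^{4/3}=N(u)$ and $(Kv,v)=(u,\chi u^3)=N(u)$. Therefore $N(u)\le\mu N(u)^{3/2}$.

$(ii)$ Here $\chi^{1/4}u=\kappa^{-1/2}v^{1/3}$. This gives both formulas, and also
$\chi u^3=\kappa^{-3/2}\chi^{1/4}v=Au$.
\end{pf}

Part $(i)$ already yields Theorem~\ref{T1}$(a)$.

\begin{prop}\label{Pnon}
If $p\in\cP_+$ and $d(p)=0$, then $u=0$ is the only solution of (\ref{eq}) in $l^2$.
\end{prop}

\section{Isolation of solutions}\label{S2}

In this section sequences are complex, $A=A_p$ with $p\in\cP$, and we study the more general equation
\begin{equation}\label{gen}
   Au_n=f_n(u_n).
\end{equation}
We assume that the functions $f_n$ are entire and that for each $r>0$
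\begin{equation}\label{F}
   |f_n(z)|\le C_r|z|^3,\quad |z|\le r,\ n\in\Z.
\end{equation}
By Cauchy's estimates, $f_n'(z)=O(|z|^2)$ and $(f_n(z)/z)'=O(|z|)$ on bounded sets, uniformly in $n$.

\begin{Theorem}\label{Tiso}
Every solution $u\in l^2$ of (\ref{gen}) is an isolated point of the set of solutions in $l^2$.
\end{Theorem}

The operator $A$ is invertible in $l^\infty$ by Lemma~\ref{LA}. Hence (\ref{F}) gives a constant $\kappa_0>0$ such that
\begin{equation}\label{small}
   \|u\|_\infty\ge\kappa_0\quad\text{for every nonzero bounded solution } u.
\end{equation}
For equation (\ref{eq}), $\kappa_0$ depends only on $M$ and $\delta$.

Some of the $a_n$ may vanish. A {\it block\/} is a maximal interval $I\subset\Z$ such that $a_n\ne0$ whenever
$n,n+1\in I$. Equation (\ref{gen}) splits into independent equations on the blocks.

Fix a block $I$ containing two points $k$ and $k+1$, and put $I_-=\{n\in I:n\le k+1\}$. A {\it left solution\/} is a
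sequence $u\in l^2(I_-)$ that satisfies (\ref{gen}) at all $n\in I$ with $n\le k$. It is determined by the pair
$(u_k,u_{k+1})$. {\it Right solutions\/} are defined symmetrically: they live on $n\ge k$ and satisfy the equation for
$n\ge k+1$. Let $\phi^\pm$ be the Weyl solutions of $A$ on $I$ (Appendix~\ref{AA}). They satisfy
\begin{equation}\label{weyl}
   a_n(\phi^-_n\phi^+_{n+1}-\phi^-_{n+1}\phi^+_n)=1,\qquad
   |\phi^-_n\phi^+_m|\le C_0e^{-\gamma(m-n)}\quad(n\le m).
\end{equation}

\begin{lemma}\label{Lcurve}
There is an injective entire map $\Phi_-:\C\to\C^2$, with nowhere vanishing derivative, such that $\Phi_-(0)=0$ and
$\Phi_-'(0)=(\phi^-_k,\phi^-_{k+1})$. Every left solution $u$ satisfies $(u_k,u_{k+1})=\Phi_-(t)$, where $t$ depends
continuously on $u\in l^2(I_-)$. The same statement holds for right solutions, with a map $\Phi_+$ and with $\phi^+$ in
place of $\phi^-$.
\end{lemma}

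\begin{pf}
By symmetry it is enough to treat left solutions. All indices below lie in $I_-$. The weight
$w_n=\sup_{m\le n}|\phi^-_m|$ is positive and nondecreasing. By (\ref{weyl}), $w\in l^2(I_-)$ and
$|\phi^+_n|w_n\le C_0$. Let $Y$ be the Banach space of sequences with finite norm $|y|_w=\sup_n|y_n|/w_n$, and set
$$ (Vh)_n=\sum_{m<n}(\phi^+_n\phi^-_m-\phi^-_n\phi^+_m)h_m. $$
For $\rho\in l^1(I_-)$ and $y\in Y$, the bounds above give
\begin{equation}\label{volt}
   \frac{|V(\rho y)_n|}{w_n}\le 2C_0\sum_{m<n}|\rho_m|\,\frac{|y_m|}{w_m}.
\end{equation}
The first relation in (\ref{weyl}) shows that $AV(\rho y)=\rho y$ at all $n\le k$.

Iterating (\ref{volt}), we see that the $j$th power of the operator $V\rho$ has norm at most $(2C_0\|\rho\|_1)^j/j!$
in $Y$. Therefore $1-V\rho$ is invertible, and
$$ y^\rho=(1-V\rho)^{-1}\phi^-\in Y $$
depends continuously on $\rho\in l^1$. This is a nonzero solution of $Ay=\rho y$ for $n\le k$. In particular
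$(y^\rho_k,y^\rho_{k+1})\ne0$.

Now consider, for $t\in\C$, the equation
\begin{equation}\label{nvolt}
   u=t\phi^-+Vf(u),\quad u\in Y.
\end{equation}
If $u,\tilde u\in Y$, then $f(u)-f(\tilde u)=\rho(u-\tilde u)$ with $\rho_n=O(w_n^2)$, so that $\rho\in l^1$. Hence
(\ref{nvolt}) has at most one solution.

To obtain a solution for $|t|<r$, choose $n_r$ with $\sum_{m<n_r}w_m^2$ small. By (\ref{volt}), on sequences restricted
to $n\le n_r$ the right-hand side of (\ref{nvolt}) is a contraction of the ball $|u|_w\le2r$. Its iterates are
holomorphic in $t$ and converge uniformly. The finitely many components with $n>n_r$ are then given one after another
by (\ref{nvolt}). They are holomorphic in $t$ because the $f_n$ are entire. As $r$ is arbitrary, we obtain an entire
map $t\mapsto u(t)\in Y$. Its values are left solutions, and $u(0)=0$.

Define $\Phi_-(t)=(u_k(t),u_{k+1}(t))$. This pair determines $u(t)$, and $u(t)$ determines $t$ through (\ref{nvolt}).
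Thus $\Phi_-$ is injective. Differentiation of (\ref{nvolt}) gives $u'(t)=y^\rho$ with $\rho_n=f_n'(u_n(t))$. So
$\Phi_-'(t)\ne0$, and $u'(0)=\phi^-$.

Finally, let $u$ be any left solution and put $\rho_n=f_n(u_n)/u_n$, with $\rho_n=0$ if $u_n=0$. Then $\rho\in l^1$
depends continuously on $u\in l^2$. Both $u$ and $y^\rho$ solve $Ay=\rho y$, so their Wronskian is constant. It tends
to zero as $n\to-\infty$, or vanishes at the left end of $I$ if there is one. Consequently $u=ty^\rho$, with $t$
continuous in $u$. It follows that $u$ solves (\ref{nvolt}), that is, $u=u(t)$.
\end{pf}

\begin{lemma}\label{Ldiscrete}
The set $Z=\{(t,s)\in\C^2:\Phi_-(t)=\Phi_+(s)\}$ is discrete.
\end{lemma}

\begin{pf}
Let $Z'$ be the set of nonisolated points of $Z$. It is closed in $\C^2$. Suppose that $(t_0,s_0)\in Z'$. One component
of $\Phi_+'(s_0)$ is nonzero. Near $(t_0,s_0)$, the corresponding component of the equation $\Phi_-(t)=\Phi_+(s)$ is
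therefore equivalent to $s=h(t)$ with $h$ holomorphic. The other component of $\Phi_-(t)-\Phi_+(h(t))$ has zeros
accumulating at $t_0$, so it vanishes identically. Hence $Z$ and $Z'$ both coincide near $(t_0,s_0)$ with the graph of
$h$.

Since $\Phi_\pm$ are injective, $Z'$ is the graph of an injective holomorphic function $h$ on a nonempty open set
$\Omega\subset\C$. The vectors $\Phi_\pm'(0)$ are linearly independent by (\ref{weyl}), so $(0,0)\notin Z'$. Using
injectivity again, we find that $0\notin\Omega$ and that $h$ has no zeros. Because $Z'$ is closed, $|h(t)|\to\infty$ as
$t$ approaches any finite boundary point of $\Omega$.

Set $H=1/h$ on $\Omega$ and $H=0$ elsewhere. This function is continuous on $\C$ and holomorphic off its zero set. By
Rad\'o's theorem (Appendix~\ref{AB}) it is entire. It is nonconstant and takes each nonzero value at most once. By the
open mapping theorem it is then injective, and so $H(t)=ct$ with $c\ne0$. We conclude that
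$$ \Phi_-(t)=\Phi_+\big(1/(ct)\big),\quad t\ne0. $$
The right-hand side tends to $0$ as $t\to\infty$. Liouville's theorem gives $\Phi_-\equiv0$, a contradiction.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{Tiso}]
Let $u^j$ be solutions converging to $u$ in $l^2$. There are only finitely many blocks on which
$\sup|u_n|\ge\kappa_0/2$. By (\ref{small}), $u$ and $u^j$ vanish on all other blocks as soon as
$\|u^j-u\|<\kappa_0/2$. It remains to show that $u^j=u$ on a fixed block $I$ for large $j$.

If $I=\{n\}$, the equation is $b_nz=f_n(z)$ with $b_n\ne0$, and its roots are isolated. Otherwise the restriction of
$u^j$ to $I$ is both a left and a right solution. By Lemma~\ref{Lcurve} it defines a point of $Z$, and these points
converge to the point defined by $u$. By Lemma~\ref{Ldiscrete} they eventually coincide with it. Then
$(u^j_k,u^j_{k+1})=(u_k,u_{k+1})$, and so $u^j=u$ on $I$.
\end{pf}

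\section{Existence of pinned solutions}\label{S3}

We return to real solutions of (\ref{eq}). Let $\Pi_k$ be the orthogonal projector onto $\R e_k$. Let $u\in l^2$ be a
nonzero solution for $p\in\cP$, and suppose that $A-3\chi u^2+\lambda\Pi_0$ is invertible for some $\lambda\in\R$. By
the implicit function theorem, the equation
\begin{equation}\label{mod}
   F_p(y)+\big[\lambda(y_0-u_0)-s\big]e_0=0
\end{equation}
has, for small $s\in\R$, a unique solution $y(s)\in l^2$ near $u$, and $y(s)$ is real analytic in $s$. Thus
$$ F_p(y(s))=g(s)e_0,\qquad g(s)=s-\lambda(y_0(s)-u_0). $$
We call $u$ {\it pinned\/} if $\lambda$ can be chosen so that $g$ has a zero of finite odd order at $s=0$.

\begin{lemma}\label{Lcrit}
Let $p\in\cP$ and let $u\in l^2$ be a nonzero solution of (\ref{eq}) supported in a single block. Assume that for all
$y$ near $u$ in $l^2$
\begin{equation}\label{ineq}
   J(y)-J(u)\ge-C\Big[\big(J(y)-J(u)\big)^2+\|F(y)\|^2\Big].
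\end{equation}
Then $u$ is pinned after a suitable common shift of $p$ and $u$.
\end{lemma}

\begin{pf}
The self-adjoint operator $B=A-3\chi u^2$ is a compact perturbation of $A$, hence Fredholm of index zero. If it is
invertible, we take $\lambda=0$ and get $g(s)=s$.

Suppose that $B$ is not invertible. Elements of $\ker B$ vanish outside the block that carries $u$, since $B=A$ there.
Inside this block any two of them have zero Wronskian. Thus $\ker B=\R z$, and after a shift we may assume that
$z_0=1$.

Take $\lambda=1$. If $(B+\Pi_0)x=0$, the inner product with $z$ gives $x_0=0$. Then $x\in\R z$, and so $x=0$. Hence
$B+\Pi_0$ is invertible, and $y'(0)=(B+\Pi_0)^{-1}e_0=z$. In particular $y_0'(0)=1$ and $g'(0)=0$.

The function $g$ does not vanish identically. Otherwise $y(s)$ would be a nonconstant curve of solutions, contrary to
Theorem~\ref{Tiso}. So $g(s)=\kappa s^\ell+O(s^{\ell+1})$ with $\kappa\ne0$ and $\ell\ge2$. Since
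$\frac{d}{ds}J(y(s))=g(s)y_0'(s)$, we have
$$ J(y(s))-J(u)=\frac{\kappa}{\ell+1}\,s^{\ell+1}+O(s^{\ell+2}). $$
For $y=y(s)$ the right-hand side of (\ref{ineq}) is $O(s^{2\ell})$, and $2\ell>\ell+1$. Therefore
$\kappa s^{\ell+1}\ge0$ for both signs of $s$, which forces $\ell$ to be odd.
\end{pf}

\begin{Theorem}\label{Tpin}
Let $X\subset\cP_+$ be closed and shift invariant, and let $\mu=\sup_{p\in X}\mu(p)>0$. Then equation (\ref{eq}) has a
pinned solution for some $q\in X$.
\end{Theorem}

\begin{pf}
We first find a ground state by concentration compactness. Choose $q_j\in X$ and $v^j$ with $\|v^j\|_{4/3}=1$ and
$(K_{q_j}v^j,v^j)\to\mu$. Since
$$ (K_{q_j}v^j,v^j)\le C\|v^j\|^2\le C\|v^j\|_\infty^{2/3}, $$
we may shift $q_j$ and $v^j$ so that $|v^j_0|$ stays away from zero. Along a subsequence, $q_j\to q\in X$ and
$v^j\to v\ne0$ pointwise.

Put $\theta=\|v\|_{4/3}^{4/3}\in(0,1]$ and $z^j=v^j-v$. Then $z^j\to0$ weakly in $l^2$, and
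$\|z^j\|_{4/3}^{4/3}\to1-\theta$ by the Brezis--Lieb lemma \cite{BL}. Also $K_{q_j}v\to K_qv$ in $l^2$. Hence
$$ \mu=(K_qv,v)+\lim_{j\to\infty}(K_{q_j}z^j,z^j)\le\mu\big(\theta^{3/2}+(1-\theta)^{3/2}\big). $$
It follows that $\theta=1$ and $(K_qv,v)=\mu=\mu(q)$. The Euler--Lagrange equation of this maximizer is
$K_qv=\mu v^{1/3}$. By Lemma~\ref{Ldual}$(ii)$ we obtain a solution $u$ for $q$ with $N(u)=\mu^{-2}$ and
$J(u)=\mu^{-2}/4$.

The restriction of $u$ to any block is again a solution. By Lemma~\ref{Ldual}$(i)$, each nonzero restriction
contributes at least $\mu^{-2}$ to $N(u)$. So $u$ is supported in a single block.

It remains to check (\ref{ineq}). Let $y\in l^2$, and write $N=N(y)$ and $F=F(y)$. Then
\begin{equation}\label{JN}
   J(y)=\frac14N+\frac12(F,y).
\end{equation}
For $x=\chi^{3/4}y^3$ we have $\chi^{1/4}x=Ay-F$ and $\|x\|^2_{4/3}=N^{3/2}$. Consequently
$$ \mu N^{3/2}\ge(Kx,x)=N-(F,y)+(A^{-1}F,F). $$
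Together with (\ref{JN}), this gives
$$ J(y)\ge\frac34N-\frac\mu2N^{3/2}-\frac1{2\delta}\|F\|^2. $$
The function $\frac34N-\frac\mu2N^{3/2}$ has a critical point at $N=\mu^{-2}$, where its value is $J(u)$. Thus, for $y$
near $u$,
$$ J(y)-J(u)\ge-C(N-\mu^{-2})^2-C\|F\|^2. $$
Finally, $N-\mu^{-2}=4(J(y)-J(u))-2(F,y)$ by (\ref{JN}). This proves (\ref{ineq}), and Lemma~\ref{Lcrit} applies.
\end{pf}

Pinned solutions persist under perturbations that are small only in the topology of $\cP$.

\begin{prop}\label{Ppers}
Let $u$ be a pinned solution for $q\in\cP$, with the associated number $\lambda$, and let $\varepsilon>0$. There are
$\eta,\beta>0$, a compact neighborhood $\cU$ of $q$ in $\cP$, and a continuous map $y:\cU\times[-\eta,\eta]\to l^2$
with the following properties for all $p=(a,b,\chi)\in\cU$ and $|s|\le\eta$.
\begin{description}
\item[$(i)$] $y(p,s)$ solves (\ref{mod}), and $\|y(p,s)-u\|\le\varepsilon$.
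\item[$(ii)$] $\|(A_p-3\chi y(p,s)^2+\lambda\Pi_0)x\|\ge\beta\|x\|$ for all $x\in l^2$.
\item[$(iii)$] The function $g(p,s)=s-\lambda(y_0(p,s)-u_0)$ satisfies $g(p,-\eta)\,g(p,\eta)<0$.
\end{description}
In particular, for every $p\in\cU$ equation (\ref{eq}) has a solution within distance $\varepsilon$ of $u$ in $l^2$.
\end{prop}

\begin{pf}
Write (\ref{mod}) in the form
$$ y-A_p^{-1}\big(\chi y^3-[\lambda(y_0-u_0)-s]e_0\big)=0. $$
The left-hand side is continuous in $(p,s,y)$. Its derivative in $y$ is $1-A_p^{-1}(3\chi y^2-\lambda\Pi_0)$. The
operator $3\chi y^2-\lambda\Pi_0$ is compact and norm continuous in $(p,y)$, while $A_p^{-1}$ is uniformly bounded and
strongly continuous. So the derivative is norm continuous, and it is invertible at $(q,u)$.

The implicit function theorem with the parameter $(p,s)$ now gives $(i)$ and $(ii)$ near $(q,0)$. Since $u$ is pinned,
$(iii)$ holds at $p=q$ for every small $\eta$. We fix such an $\eta$ and then shrink $\cU$. For the last assertion,
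take a zero of $g(p,\cdot)$ and use $F_p(y(p,s))=g(p,s)e_0$.
\end{pf}

\section{Existence of localized solutions}\label{S4}

The lower bounds for the number of solutions in Theorem~\ref{T1} are contained in the next result.

\begin{Theorem}\label{Tex}
For every $p\in\cP_+$, equation (\ref{eq}) has at least $d(p)$ pairs $\pm u$ of nonzero solutions in $l^2$. If
$\mu(q)>0$ for some $q\in\cL(p)$, it has infinitely many.
\end{Theorem}

When the last condition fails, compactness is provided by the following lemma.

\begin{lemma}\label{Linf}
Let $p\in\cP_+$ and assume that $\mu(q)=0$ for all $q\in\cL(p)$. If $z^j\to0$ weakly in $l^2$, then
$\limsup_{j\to\infty}(K_pz^j,z^j)\le0$.
\end{lemma}

\begin{pf}
Let $K(n,m)$ be the matrix of $K=K_p$. Fix an integer $\ell\ge1$, and let $P_k$ be multiplication by the indicator
function of $[k,k+\ell)$. Then $\ell^{-1}\sum_k\|P_kz\|^2=\|z\|^2$ and
$$ \frac1\ell\sum_{k\in\Z}(KP_kz,P_kz)=\sum_{n,m}\Big(1-\frac{|n-m|}\ell\Big)_+K(n,m)z_nz_m. $$
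By (\ref{green}), the right-hand side differs from $(Kz,z)$ by at most $C\ell^{-1}\|z\|^2$.

As $|k|\to\infty$, every limit of the $\ell\times\ell$ matrices $P_kKP_k$ is a principal submatrix of some $K_q$ with
$q\in\cL(p)$, and is therefore negative semidefinite. So $(KP_kz,P_kz)\le\ell^{-1}\|P_kz\|^2$ for all $z$, except for
finitely many $k$. For $z=z^j$ the exceptional terms tend to zero. We obtain
$\limsup(Kz^j,z^j)\le(C+1)\ell^{-1}\sup_j\|z^j\|^2$, and $\ell$ is arbitrary.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{Tex}]
Suppose first that $\mu$ does not vanish on all of $\cL(p)$. By Theorem~\ref{Tpin}, some $q\in\cL(p)$ has a pinned
solution $u$. Choose $m$ with $u_m\ne0$, and apply Proposition~\ref{Ppers} with $\varepsilon=|u_m|/2$. There are $k_j$
with $|k_j|\to\infty$ and $\tau^{k_j}p\in\cU$. Shifting back, we get solutions $u^j\in l^2$ for $p$ with
$|u^j_{m+k_j}|\ge|u_m|/2$. A given element of $l^2$ can satisfy this inequality for only finitely many $j$. Hence
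infinitely many of the $u^j$ are distinct.

Now suppose that $\mu=0$ on $\cL(p)$. On $l^{4/3}$ consider the even $C^1$ functional
$$ G(v)=\|v\|_{4/3}^4-(Kv,v),\qquad G'(v)=4\|v\|_{4/3}^{8/3}\,v^{1/3}-2Kv. $$
It is coercive and bounded below. We claim that it satisfies the Palais--Smale condition.

Let $v^j$ be a Palais--Smale sequence. It is bounded, so we may assume that $v^j\to v$ weakly and pointwise and that
$\|v^j\|_{4/3}\to r\ge\|v\|_{4/3}$. Then $(v^j)^{1/3}\to v^{1/3}$ weakly in $l^4$. Testing $G'(v^j)$ with $z^j=v^j-v$
and using Lemma~\ref{Linf}, we find
$$ 4r^{8/3}\big(r^{4/3}-\|v\|_{4/3}^{4/3}\big)=2\lim_{j\to\infty}(Kz^j,z^j)\le0. $$
Hence $r=\|v\|_{4/3}$, and $v^j\to v$ strongly by uniform convexity. This proves the claim.

For each finite $m\le d(p)$, the functional $G$ is negative on a small sphere in some $m$-dimensional subspace. By
Clark's theorem (Appendix~\ref{AB}) it has at least $m$ pairs of nonzero critical points. Each of them yields a
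solution $u$ by Lemma~\ref{Ldual}$(ii)$, with $\kappa=2\|v\|_{4/3}^{8/3}$. This solution determines the ray through
$v$. A ray contains at most one nonzero critical point, because $(Kv,v)=2\|v\|^4_{4/3}$ at such a point. Thus different
critical points give different solutions.
\end{pf}

\begin{prop}\label{Pfin}
If $p\in\cP_+$, $\chi_n>0$ for all $n$, and $d<\infty$, then (\ref{eq}) has only finitely many solutions in $l^2$.
\end{prop}

\begin{pf}
The positive spectral projector $P^+$ of $A$ has finite rank. If $x=u-\tilde u$ is the difference of two solutions,
then $(Ax,x)=(\chi(u^3-\tilde u^3),u-\tilde u)\ge0$. Since
$(Ax,x)\le(\|A\|+\delta)\|P^+x\|^2-\delta\|x\|^2$, we get
\begin{equation}\label{bilip}
   \|u-\tilde u\|\le C\|P^+(u-\tilde u)\|.
\end{equation}
Suppose that $u^j$ are solutions with $\|u^j\|\to\infty$, and put $x^j=u^j/\|u^j\|$. Then
$N(x^j)=\|u^j\|^{-2}(Ax^j,x^j)\to0$. As $\chi_n>0$, this means that $x^j\to0$ pointwise, and so $P^+x^j\to0$. That
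contradicts (\ref{bilip}) with $\tilde u=0$.

The set of solutions is therefore bounded. It is closed, and (\ref{bilip}) shows that it is compact. By
Theorem~\ref{Tiso} it is finite.
\end{pf}

A discrete subset of $l^2$ is at most countable. So Propositions~\ref{Pnon} and~\ref{Pfin} and Theorems~\ref{Tiso}
and~\ref{Tex} give all of Theorem~\ref{T1} except the decay estimate.

\section{Exponential decay and multibump solutions}\label{S5}

The following standard estimate finishes the proof of Theorem~\ref{T1}.

\begin{Theorem}\label{Tdec}
If $p\in\cP$ and $u\in c_0$ solves (\ref{eq}), then $|u_n|\le Ce^{-\gamma|n|/2}$.
\end{Theorem}

\begin{pf}
For $r>1$ put $w_n=\min(e^{\gamma|n|/2},r)$, so that $w_n\le e^{\gamma|n-m|/2}w_m$. From $u=A^{-1}(\chi u^3)$ and
(\ref{green}) we get $\|wu\|_\infty\le C_1\|wu^3\|_\infty$, with $C_1$ independent of $r$. We have $C_1u_n^2\le1/2$
outside a finite set $S$. Hence $\|wu\|_\infty\le C_1\max_{n\in S}e^{\gamma|n|/2}|u_n|^3$. It remains to let
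$r\to\infty$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{T2}]
Let $p\in\cP_+$ correspond to (\ref{main}). The hypotheses imply that $\mu(q)>0$ for every $q\in\cL(p)$. Take
$\kappa_0$ from (\ref{small}). We may assume that $\varepsilon<\kappa_0$.

{\it Step 1: single bumps.} Apply Theorem~\ref{Tpin} to the hull of a point $q\in\cL(p)$, and then
Proposition~\ref{Ppers} with $\varepsilon/4$ in place of $\varepsilon$. This produces a set $\cU$ whose interior
contains a shift of $q$. By compactness there are finitely many such sets $\cU_1,\dots,\cU_r$ for which finitely many
shifts of their interiors cover $\cL(p)$. The union of these shifts is open, so it contains $\tau^np$ for all large
$|n|$. Consequently the set of $n$ with $\tau^np\in\bigcup_i\cU_i$ meets every interval of some fixed length.

For large $R$ we can therefore pick $n_j\in I_j$ in this set, at distance at least $R/3$ from the complement of $I_j$.
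Shifting the curves of Proposition~\ref{Ppers} by $n_j$, we obtain numbers $\lambda_j,\alpha_j,\eta_j$ and continuous
curves $y^j(s)\in l^2$, $|s|\le\eta_j$, such that
$$ F_p(y^j(s))=g_j(s)e_{n_j},\qquad g_j(s)=s-\lambda_j\big(y^j_{n_j}(s)-\alpha_j\big). $$
Up to shifts, all these data come from a compact family that does not depend on $R$. Hence $\lambda_j$ and
$\|y^j(s)\|$ are uniformly bounded. Moreover, the following holds with some $\beta\in(0,\delta]$ and $\kappa>0$
independent of $j$, $s$ and $R$.
\begin{itemize}
\item The operator $T_j(s)=A-3\chi y^j(s)^2+\lambda_j\Pi_{n_j}$ satisfies $\|T_j(s)x\|\ge\beta\|x\|$.
\item The numbers $g_j(\pm\eta_j)$ have opposite signs, and $|g_j(\pm\eta_j)|\ge\kappa$.
\item $\sup\{|y^j_n(s)|:|n-n_j|\ge R/6\}=o(1)$.
\end{itemize}
Here and below, $o(1)$ refers to $R\to\infty$ and is uniform in all other variables.

Let $u^{(j)}$ be the value of $y^j$ at a zero of $g_j$. It is a nonzero solution, and
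$\|y^j(s)-u^{(j)}\|\le\varepsilon/2$ for all $s$. For large $R$, the first two estimates of the theorem follow from
(\ref{small}) and the third property above.

{\it Step 2: the linearized operator.} Let $\xi$ have finite support $\Lambda$. Replacing $y^j(s)$ by $-y^j(-s)$ and
$\alpha_j$ by $-\alpha_j$ where necessary, we may assume that $\xi_j=1$ on $\Lambda$. For $s=(s_j)$ in the box
$Q=\prod_{j\in\Lambda}[-\eta_j,\eta_j]$, let $U(s)$ be equal to $y^j(s_j)$ on $I_j$ for $j\in\Lambda$, and to zero
elsewhere. Put
$$ H(u,s)=F_p(u)+\sum_{j\in\Lambda}\big[\lambda_j(u_{n_j}-\alpha_j)-s_j\big]e_{n_j}. $$
The sequence $H(U(s),s)$ vanishes except at endpoints of the intervals $I_j$, and $\|H(U(s),s)\|_\infty=o(1)$. The
derivative of $H$ in $u$ at $U(s)$ is the Jacobi operator
$$ T=A-3\chi U(s)^2+\sum_{j\in\Lambda}\lambda_j\Pi_{n_j}. $$

Choose sequences $\zeta^j$ with values in $[0,\pi/2]$ and increments $O(1/R)$, equal to $\pi/2$ for $|n-n_j|\le R/6$
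and to $0$ for $|n-n_j|\ge R/4$. Let $\theta$ run through the sequences $\sin\zeta^j$, $j\in\Lambda$, and
$\cos\big(\sum_{j\in\Lambda}\zeta^j\big)$. Then
$$ \sum_\theta\theta^2=1,\qquad \sum_\theta\|(T\theta-\theta T)x\|^2\le CR^{-2}\|x\|^2. $$
On sequences supported where $\sin\zeta^j\ne0$, the operator $T$ coincides with $T_j(s_j)$. On sequences supported
where the cosine is nonzero, it differs from $A$ by $o(1)$ in norm. So, for large $R$, we have
$\|T\theta x\|\ge\frac\beta2\|\theta x\|$ for every $\theta$, and
$$ \frac{\beta^2}4\|x\|^2\le\sum_\theta\|T\theta x\|^2\le2\|Tx\|^2+2CR^{-2}\|x\|^2. $$
Thus $\|Tx\|\ge\frac\beta3\|x\|$ for large $R$. By Lemma~\ref{LA}, the norm of $T^{-1}$ in $c_0$ is bounded
independently of $R$, $\Lambda$ and $s$.

{\it Step 3: gluing.} The equation $H(U(s)+x,s)=0$ is equivalent to
$$ x=T^{-1}\big[\chi\,(3U(s)x^2+x^3)-H(U(s),s)\big]. $$
For $R$ large, independently of $\Lambda$, the right-hand side is a contraction of a fixed small ball in $c_0$. Its
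fixed point $x(s)$ is continuous in $s$, and $\|x(s)\|_\infty=o(1)$. The sequence $u(s)=U(s)+x(s)$ satisfies
$$ F_p(u(s))=\sum_{j\in\Lambda}\big[g_j(s_j)-\lambda_jx_{n_j}(s)\big]e_{n_j}. $$
For large $R$, the $j$th coefficient has opposite constant signs on the two faces $s_j=\pm\eta_j$ of $Q$. By the
Poincar\'e--Miranda theorem (Appendix~\ref{AB}), all coefficients vanish at some $s\in Q$. The resulting solution $u$
lies in $c_0$, and hence in $l^2$ by Theorem~\ref{Tdec}. On each $I_j$ it differs from $\xi_ju^{(j)}$ by at most
$\varepsilon/2+o(1)\le\varepsilon$.

The choice of $R$ did not depend on $\xi$. For a general $\xi$ we truncate to $|j|\le m$ and take a pointwise limit of
a subsequence of the corresponding solutions as $m\to\infty$.
\end{pf}

\section{Extensions of the main result}\label{S6}

The coefficient $\chi_n$ may vanish. Indeed, Proposition~\ref{Pnon} and Theorem~\ref{Tex} show that, for bounded
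$\chi\ge0$, a gap soliton exists if and only if the operator $\sigma\chi^{1/4}(L-\omega)^{-1}\chi^{1/4}$ is not
negative semidefinite.

Theorems~\ref{T1} and~\ref{T2} also hold with $u_n^3$ replaced by $u_n^{r-1}$, for any even integer $r\ge4$.
Section~\ref{S2} covers this case as it stands. In the remaining arguments one uses $K=\chi^{1/r}A^{-1}\chi^{1/r}$ on
$l^{r'}$, where $r'=r/(r-1)$, together with $N(u)=\sum\chi_nu_n^r$ and $G(v)=\|v\|_{r'}^4-(Kv,v)$. The exponent $3/2$
in the concentration argument becomes $2/r'>1$. The estimate leading to (\ref{ineq}) becomes
$$ J(y)\ge\frac N{r'}-\frac\mu2N^{2/r'}-\frac1{2\delta}\|F\|^2, $$
and the function of $N$ on the right again has a critical point at the ground state, with value $J(u)$. Only exponents
change in the other steps.

In a semi-infinite gap the sign condition on $\chi_n$ can be dropped altogether.

\begin{Theorem}\label{Tsign}
Let $a_n$, $b_n$, $\chi_n$ be bounded real sequences, $\sigma=+1$ and $\omega<\inf\spec L$. Equation (\ref{main}) has a
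nonzero solution in $l^2$ if and only if $\chi_n>0$ for some $n$. It has infinitely many if
$\limsup_{|n|\to\infty}\chi_n>0$.
\end{Theorem}

\begin{pf}
Let $p\in\cP$ correspond to (\ref{main}). For $q$ in the hull of $p$ we have $Q_q(y):=(A_qy,y)\ge\delta\|y\|^2$. A
nonzero solution satisfies $N(u)=Q(u)>0$, which proves necessity.

Let $X$ be the hull of $p$ for the first assertion, and $X=\cL(p)$ for the second. In either case
$$ \nu=\sup\{N_q(y):q\in X,\ Q_q(y)=1\}>0. $$
Take a maximizing sequence $(q_j,y^j)$. Since $N_{q_j}(y^j)\le M\delta^{-1}\|y^j\|_\infty^2$, after shifts and passage
to a subsequence we have $q_j\to q\in X$ and $y^j\to y\ne0$ weakly. Put $\theta=Q_q(y)\in(0,1]$ and $z^j=y^j-y$.
Expanding the powers, we get $Q_{q_j}(z^j)\to1-\theta$ and $N_{q_j}(z^j)\to\nu-N_q(y)$. Hence
$\nu\le\nu\theta^2+\nu(1-\theta)^2$, and so $\theta=1$ and $N_q(y)=\nu$. Then $u=\nu^{-1/2}y$ solves (\ref{eq}) for
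$q$, with $Q(u)=1/\nu$ and $J(u)=1/(4\nu)$.

Every nonzero solution for $q$ satisfies $Q=N\le\nu Q^2$, that is, $Q\ge1/\nu$. Therefore $u$ is supported in a single
block. For any $x\in l^2$,
$$ J(x)\ge\frac12Q(x)-\frac\nu4Q(x)^2=J(u)-\frac\nu4\Big(Q(x)-\frac1\nu\Big)^2, $$
and $Q(x)-1/\nu=4(J(x)-J(u))-(F(x),x)$. This gives (\ref{ineq}), so a shift of $u$ is pinned by Lemma~\ref{Lcrit}.

The neighborhood $\cU$ of Proposition~\ref{Ppers} contains at least one shift of $p$, and it contains $\tau^kp$ for
infinitely many $k$ if $X=\cL(p)$. We finish as in the first part of the proof of Theorem~\ref{Tex}.
\end{pf}

For periodic equations, \cite[Section 6]{P1} also admits general superlinear nonlinearities that satisfy the
Ambrosetti--Rabinowitz condition. Without periodicity this is no longer true. Consider
\begin{equation}\label{ex}
   -\Delta u_n+2(m_n-1)u_n=f_n(u_n),\qquad f_n(u)=\frac{2m_nu^3}{1+\min(u^2,9)},
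\end{equation}
with $2<m_n<3$. The linear part is bounded and positive definite, and $|f_n(u)|\le6|u|^3$. The function
$f_n(u)/u^{6/5}$ is nondecreasing for $u>0$. Hence the Ambrosetti--Rabinowitz condition
$0<\frac{11}5\int_0^uf_n(t)\,dt\le uf_n(u)$ holds for $u\ne0$.

\begin{prop}\label{Pex}
If $m_n$ is strictly increasing, then (\ref{ex}) has no nonzero solution in $l^2$.
\end{prop}

\begin{pf}
At sites where $|u_n|\le3$, the equation is the McMillan recurrence \cite{McM}
$$ u_{n+1}+u_{n-1}=c_nu_n,\qquad c_n=\frac{2m_n}{1+u_n^2}. $$
Put $E_n=u_n^2+u_{n+1}^2+u_n^2u_{n+1}^2-2m_nu_nu_{n+1}$. We multiply the recurrence at $n+1$ by
$(1+u_{n+1}^2)(u_{n+2}-u_n)$ and obtain
\begin{equation}\label{En}
   E_{n+1}-E_n=-2(m_{n+1}-m_n)u_nu_{n+1}\quad\text{if } |u_{n+1}|\le3.
\end{equation}

Let $u\in l^2$ be a nonzero solution. It cannot vanish on a half-line. For $n$ near $-\infty$ we have $c_n>2$, and
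summation of the recurrence multiplied by $u_k$ gives
$$ u_nu_{n+1}=\sum_{k\le n}(c_ku_k^2-2u_ku_{k-1})\ge\sum_{k\le n}(c_k-2)u_k^2>0. $$
By (\ref{En}), $E_n$ is strictly decreasing for such $n$. Its limit at $-\infty$ is $0$, so it is negative there.

Whenever $E_n<0$, we have $u_nu_{n+1}>0$. Also, the discriminant of $E_n$ as a quadratic polynomial in $u_n$ is then
positive, which means that $u_{n+1}^2<m_n^2-1<9$. So (\ref{En}) applies and $E_{n+1}<E_n$. By induction, $E_n$ is
negative and decreasing on all of $\Z$. This is incompatible with $u_n\to0$ as $n\to+\infty$.
\end{pf}

If instead $m_n\equiv\cosh\vartheta$, then (\ref{ex}) has the continuous family of solutions
$u_n=\sinh\vartheta/\cosh(\vartheta(n-x))$, $x\in\R$ (cf.\ \cite{KRSS}). Both this observation and
Proposition~\ref{Pex} remain valid for the saturable nonlinearity $2m_nu^3/(1+u^2)$. Thus ``entire'' cannot be weakened
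to ``real analytic'' in Theorem~\ref{Tiso}.

\section{Concluding remarks}\label{S7}

The periodic theory that began with \cite{P1} has been developed mainly by relaxing the conditions on the nonlinearity.
Ground states were obtained on a generalized Nehari manifold in \cite{P2}, saturable nonlinearities were treated in
\cite{ZY,CM}, and infinitely many geometrically distinct solutions were found in \cite{CM,MZ}.

For nonperiodic coefficients, the available results include potentials tending to infinity \cite{ZP,AHK} and bounded
potential wells with $\lim_{|n|\to\infty}V_n=\sup V$ \cite{HX}. Other papers treat bounded positive definite linear
parts under additional hypotheses on the nonlinear term, for example \cite{Kar,Kh}. Continuation from the
anticontinuum limit \cite{MA} needs no periodicity, but it requires weak coupling. We know of no earlier existence
theorem for arbitrary bounded coefficients at arbitrary coupling, even with $\omega$ below the spectrum.

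Variational constructions of multibump solutions go back to Coti Zelati and Rabinowitz \cite{CZR} and S\'er\'e
\cite{Sere}, and Ackermann \cite{Ack} treated frequencies in a gap. They assume some form of discreteness of the
critical set. For periodic difference equations with positive definite linear part, Zhang \cite{Zh} obtained the
alternative that there are either uncountably many homoclinic solutions or multibump solutions. Theorem~\ref{Tiso}
excludes the first possibility for the scalar equations considered here. The use of limit equations to produce
solutions of the original one is known for almost periodic and slowly oscillating differential equations
\cite{STT,AM}. For periodic coefficients, isolation is essentially Ushiki's theorem \cite{Ush}, which was applied to
homoclinic points of area preserving maps by Fontich \cite{Fon}. What we add is isolation for an arbitrary bounded
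sequence of coefficients. It is this generality that allows the variational argument to be run on every limit
equation.

Two questions remain open here. Our proof of isolation uses the fact that the decaying solutions on a half-line form a
complex curve, so it does not apply to lattices of higher dimension. We also do not treat sign-changing $\chi_n$ when
$\omega$ lies in a finite gap.

\appendix
\section{Jacobi operators}\label{AA}

The facts collected here are standard (see \cite{Teschl}). We include the short proofs because $|a_n|$ is not assumed
to be bounded away from zero. The first is the Combes--Thomas estimate.

\begin{lemma}\label{LA}
Let $T$ be a bounded real Jacobi operator with $|a_n|\le M$ and $\|Tu\|\ge\delta\|u\|$ for all $u\in l^2$. Define
$\gamma>0$ by $2M(e^\gamma-1)=\delta/2$. Then
$$ |(T^{-1}e_m,e_n)|\le2\delta^{-1}e^{-\gamma|n-m|}. $$
In particular, $T$ is invertible in $l^\infty$ and in $c_0$, and the norm of the inverse is bounded in terms of $M$ and
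$\delta$.
\end{lemma}

\begin{pf}
Since $T$ is self-adjoint, it is invertible in $l^2$. Let $\rho_k=\gamma\min(|k-m|,|n-m|)$. Then
$\|e^\rho Te^{-\rho}-T\|\le\delta/2$, and so $\|e^\rho T^{-1}e^{-\rho}\|\le2/\delta$. Taking the $(n,m)$ matrix element
gives the estimate.
\end{pf}

Now let $A=A_p$, and let $I$ be a block containing $k$ and $k+1$. The {\it Weyl solution\/} $\phi^-$ is a nonzero
sequence on $I$, square summable on the left, which satisfies $A\phi^-=0$ at every site other than the right end of $I$
(if there is one).

If $I$ has a left end, $\phi^-$ is constructed by recursion from that end. Otherwise, consider $A^{-1}e_k$ and
$A^{-1}e_{k+1}$, both of which solve the equation for $n<k$. If the first vanishes for all $n\le k$, then
$(A^{-1}e_{k+1})_k=(A^{-1}e_k)_{k+1}=1/a_k\ne0$. So one of the two is nonzero on $n\le k$, and we continue its
restriction to the right by recursion.

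The solution $\phi^+$ is defined symmetrically. The Wronskian of $\phi^-$ and $\phi^+$ is nonzero, since $A$ has
trivial kernel, and we normalize it to be $1$. Direct substitution then shows that
$(A^{-1}e_m,e_n)=\phi^-_n\phi^+_m$ for $n\le m$ in $I$. Together with (\ref{green}), this gives (\ref{weyl}).

\section{Three classical theorems}\label{AB}

{\it Rad\'o's theorem\/} \cite[Chapter 12]{Rudin}. A continuous function on an open subset of $\C$ that is holomorphic
wherever it is nonzero is holomorphic on the whole set.

\medskip\noindent
{\it Clark's theorem\/} \cite[Theorem 9.1]{Rab}. Let $G$ be an even $C^1$ functional on a real Banach space, with
$G(0)=0$, which is bounded below and satisfies the Palais--Smale condition. If $G<0$ on a sphere centered at the origin
in an $m$-dimensional subspace, then $G$ has at least $m$ pairs of nonzero critical points.

\medskip\noindent
{\it The Poincar\'e--Miranda theorem\/} \cite{Mir}. Let $g$ be a continuous map from the box
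$\prod_{j=1}^m[-\eta_j,\eta_j]$ to $\R^m$. Suppose that each $g_j$ is positive on one of the faces $s_j=\pm\eta_j$ and
negative on the other. Then $g$ has a zero.

\end{document}
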